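\documentclass[11pt]{article}

\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\theoremstyle{definition}
\newtheorem{absatz}{}[section]
\theoremstyle{plain}
\newtheorem{thm}[absatz]{Theorem}
\newtheorem{prop}[absatz]{Proposition}
\newtheorem{lem}[absatz]{Lemma}
\newtheorem*{theorem*}{Theorem}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\Dir}{\mathcal D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\hyp}{\mu_{\mathrm{hyp}}}
\newcommand{\can}{\mu_{\mathrm{can}}}
\newcommand{\dif}{\mathrm d}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Self-intersection of the relative dualizing sheaf on $X_1(N)$\\ from the widths of the cusps}
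\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N$ be a squarefree integer with two coprime divisors $q,r\geq 4$, and let $g_N$ be the genus of $X_1(N)$. For odd $N$, H.~Mayer proved that the stable arithmetic self-intersection number of the relative dualizing sheaf of $X_1(N)$ equals $3g_N\log N+o(g_N\log N)$. We give a short proof, valid for either parity of $N$. It works with the polar divisor of the $j$-function. Its analytic part rests on Parseval's identity in discs around the cusps and on Selberg's eigenvalue bound. It involves no Rankin--Selberg transform, heat kernel, scattering constant, or Selberg zeta function.
\end{abstract}

\section{Introduction}

Consider a curve of genus at least two over a number field $K$ whose minimal regular model $\XX/\OO_K$ is semistable. The intersection theory of S.~J.~Arakelov \cite{arakelov} and G.~Faltings \cite{faltings} attaches to it the real number $\overline\omega^2_{\XX/\OO_K}/[K:\QQ]$, which does not change when $K$ is enlarged. This invariant enters the Noether formula for the Faltings height, and it controls the points of small height on the curve (see \cite{szpiro}).

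For $X_0(N)$, with $N$ squarefree and prime to $6$, its asymptotic behaviour was found by A.~Abbes, P.~Michel, and E.~Ullmo (\cite{abbesullmo}, \cite{michelullmo}). Their method was carried over to $X_1(N)$ by H.~Mayer \cite{mayer} and to $X(N)$ by M.~Grados and A.-M.~von Pippich \cite{grados}. It reduces the problem to the value of the canonical Green's function at two cusps. Mayer obtains this value from the Rankin--Selberg transforms of the hyperbolic, parabolic, and spectral parts of two automorphic kernels. The hyperbolic part leads to a constant attached to the Selberg zeta function, which is bounded by a theorem of J.~Jorgenson and J.~Kramer \cite{jk01}.

P.~Majumder and A.-M.~von Pippich \cite{mvp}, building on \cite{arya}, replaced the Rankin--Selberg computation by a heat kernel identity. By this route the terms of second order for $X_0(N)$ were recently determined in \cite{jkss}. It still requires scattering constants and the bound of \cite{jk01}. A shorter argument, based on the $j$-map, is due to U.~K\"uhn \cite{kuehn}. For $X_0(N)$ it gives an upper bound of the correct order, but not the leading constant. In this article we show that K\"uhn's starting point, together with one elementary estimate (lemma \ref{lem:theta}), yields the full asymptotic formula for $X_1(N)$.

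\begin{absatz}\label{abs:arakelov}{\it Arakelov theory on arithmetic surfaces.}
On a compact Riemann surface $X$ of genus $g\geq2$ we put $\langle\alpha,\beta\rangle:=\frac i2\int_X\alpha\wedge\overline\beta$ for square-integrable $(1,0)$-forms. With an orthonormal basis $\alpha_1,\dots,\alpha_g$ of the holomorphic forms, the canonical volume form is
\[
\can:=\frac{i}{2g}\sum_{k=1}^g\alpha_k\wedge\overline\alpha_k .
\]
In a local coordinate $x+iy$ we write $Lf:=-\frac1{2\pi}(f_{xx}+f_{yy})\,\dif x\wedge\dif y$, in the sense of distributions. The canonical Green's function is the symmetric function $G$ with
\[
LG(P,\cdot)=\delta_P-\can,\qquad \int_XG(P,\cdot)\,\can=0 .
\]
Thus $G(P,\cdot)+\log|t|$ is smooth at $P$ for a local parameter $t$. In the notation of \cite{mayer} we have $G=-g_{\mathrm{can}}$.

A metrized line bundle $\overline{\mathcal M}$ on $\XX$ is admissible if its curvature is a multiple of $\can$ at each embedding $\sigma:K\to\CC$. The sheaf $\overline\omega=\overline\omega_{\XX/\OO_K}$ with its Arakelov metric is admissible. A divisor $D$ is identified with the admissible bundle $\OO(D)$ for which $-\log\|1\|_\sigma=G(D_\sigma,\cdot)$. We write tensor products additively, allow rational coefficients, and \emph{divide Arakelov's pairing by $[K:\QQ]$ throughout}. This symmetric bilinear pairing has the following properties (see \cite{arakelov}, \cite{faltings}).
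\begin{enumerate}
\item[(i)] If $H$ is a section of $\XX/\OO_K$ and $s$ generates $\mathcal M$ along $H$, then $\overline{\mathcal M}\cdot H$ is the average over $\sigma$ of $-\log\|s\|_\sigma(H_\sigma)$.
\item[(ii)] If $V$ is a component of the fiber over $\fp$, then $\overline{\mathcal M}\cdot V=\deg(\mathcal M|_V)\,\ell_\fp$, where $\ell_\fp:=\log\#(\OO_K/\fp)/[K:\QQ]$.
\item[(iii)] The pull-back of a metrized line bundle on $\Spec\OO_K$ is orthogonal to every class of degree zero on the generic fiber.
\item[(iv)] Every section $H$ satisfies the adjunction formula $H^2=-\overline\omega\cdot H$.
\end{enumerate}
\end{absatz}

\begin{absatz}{\it Main result.}
Let $g_N$ be the genus of $X_1(N)/\QQ$, and let $\overline\omega_N^2$ be the stable arithmetic self-intersection number of its relative dualizing sheaf. We prove the following (cf.\ theorem \ref{thm:main}).

\begin{theorem*}
Let $N=N'qr$ be a squarefree positive integer, where $q,r\geq4$ are coprime. Then
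\[
\overline\omega_N^2=3g_N\log N-2g_N\sum_{p\mid N}\frac{\log p}{p+1}+O(g_N)
\]
with an absolute implied constant. In particular, $\overline\omega_N^2=3g_N\log N+o(g_N\log N)$.
\end{theorem*}

For odd $N$ the last assertion is the main theorem of \cite{mayer}. The secondary term can also be extracted from the formulas there, and it agrees with the one for $X_0(N)$ in \cite{jkss}. Our contribution is the proof.

Apart from textbook material we quote three results: Selberg's eigenvalue bound (\ref{abs:selberg}), the integral model of Katz and Mazur (\ref{abs:model}), and the Manin--Drinfeld theorem (\ref{abs:cuspidal}). The proof in \cite{mayer} needs the last two as well, and it needs a uniform spectral gap through the estimates of Jorgenson and Kramer.
\end{absatz}

\begin{absatz}{\it Outline.}
The article is built around the exact formula of proposition \ref{prop:formula},
\[
\overline\omega_N^2=4g(g-1)R-\frac{12(g-1)}{m}\sum_{p\mid N}\Big(g\,\frac{p-1}{p+1}-\frac{p+1}{p-1}\Big)\log p .
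\]
Here $g=g_N$, the integer $m\sim12g$ is the degree of $j$, and $-m^2R$ is the self-intersection number of the polar divisor of $j$. The first, analytic, term is asymptotic to $4g\log N$, and the second, geometric, term to $-g\log N$. Section 2 fixes the notation. In section 3 we express $R$ by an energy $E$ and an integral $I$ over discs around the cusps. In section 4 we bound $E$ and evaluate $I$ in terms of the widths of the cusps. In section 5 we prove the formula and the theorem.

Several ideas come from earlier work. K\"uhn \cite{kuehn} pulls back the cusp of the $j$-line, arrives at an integral against $\can$ and an energy term, and bounds the integral from above in terms of $\sum w\log w$, summed over the widths $w$. He uses logarithmically singular metrics, which we avoid by a measure on horocycles. The use of Manin--Drinfeld with adjunction, and of the spectral gap to bound an energy, is found in \cite{abbesullmo}. Lemma \ref{lem:sup} is an explicit case of a theorem in \cite{jk04}; for estimates of $\can$ on discs around cusps see also \cite{edixhoven} and \cite{bruin}. Lemma \ref{lem:theta} applies the known principle that, given a spectral gap, a holomorphic form on a large disc is close to a global one (cf.\ \cite{rhodes}, \cite{donnelly}, \cite{chen}). The new step is to apply it to the monomials at a cusp, which determines $I$ up to a bounded error.
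\end{absatz}

\section{Background material}

From now on $N$ is as in the theorem, $g:=g_N$, and all implied constants are absolute.

\begin{absatz}{\it The modular curve.}
The image $\Gamma$ of $\Gamma_1(N)$ in $\mathrm{PSL}_2(\ZZ)$ acts freely on the upper half-plane $\HH$ and has index $m:=\frac12\prod_{p\mid N}(p^2-1)$. We put $X:=\Gamma\backslash(\HH\cup\PP^1(\QQ))=X_1(N)(\CC)$ and $\hyp:=y^{-2}\dif x\wedge\dif y$, where $z=x+iy\in\HH$.

The width $w_\fa$ of a cusp $\fa$ is the order of the pole of $j$ at $\fa$. As $N$ is squarefree, the widths are the divisors of $N$, each occurring $\varphi(N)/2$ times (see \cite{diamondshurman}, chapter 3, also for the genus formula). Hence $\sum_\fa w_\fa=m$ and
\begin{equation}\label{eq:Lambda}
\Lambda:=\frac1m\sum_\fa w_\fa\log w_\fa=\frac{\sum_{w\mid N}w\log w}{\sum_{w\mid N}w}=\sum_{p\mid N}\frac{p}{p+1}\log p .
\end{equation}
The number of cusps is $\eta m\geq2$, where $\eta:=\prod_{p\mid N}\frac2{p+1}$, and $g=1+\frac m{12}-\frac{\eta m}2$. Each of $q$ and $r$ equals $6$ or has a prime factor $\geq5$, so $\eta\leq\frac19$. Using also $p+1\geq2\sqrt p$, we obtain
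\begin{equation}\label{eq:genus}
\frac{12(g-1)}m=1-6\eta,\qquad \eta\leq N^{-1/2},\qquad \frac m{36}+1\leq g\leq\frac m{12}.
\end{equation}
\end{absatz}

\begin{absatz}{\it Discs around the cusps.}
For each cusp $\fa$ choose $\gamma_\fa\in\mathrm{PSL}_2(\ZZ)$ such that $\gamma_\fa\infty$ represents $\fa$. Let $\DD$ be the open unit disc. For $h>0$ we define a holomorphic map $\iota_{\fa,h}:\DD\to X$ by $0\mapsto\fa$ and
\[
t=\exp\big(2\pi i(z-ih)/w_\fa\big)\longmapsto\Gamma\gamma_\fa z\qquad(y>h).
\]
The square-integrable holomorphic forms on $\DD$ have the orthonormal basis
\[
e_n:=\sqrt{n/\pi}\;t^{n-1}\dif t\qquad(n\geq1).
\]
\end{absatz}

\begin{lem}\label{lem:discs}
The map $\coprod_\fa\iota_{\fa,h}:\coprod_\fa\DD\to X$ is injective for $h=1$. For $h=\frac12$ its fibers have at most three points.
\end{lem}

\begin{proof}
A cusp has just one preimage. For $z_0\in\HH$, a preimage of $\Gamma z_0$ is given by a cusp $\fa$ and a point $z=\gamma_\fa^{-1}\gamma z_0$ modulo $w_\fa$, with $\gamma\in\Gamma$ and $\im z>h$. The bottom row $\pm(c,d)$ of $\gamma_\fa^{-1}\gamma$ determines $\gamma^{-1}\gamma_\fa\infty$, hence $\fa$ and $z$ modulo $w_\fa$. The number $v:=(cz_0+d)/\sqrt{\im z_0}$ satisfies $|v|^2=1/\im z<1/h$. So two different preimages give
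\[
1\leq|cd'-c'd|=|\im(v\overline{v'})|<1/h .
\]
This is impossible for $h=1$. For $h=\frac12$ it shows that the rows $(c,d)$ are nonzero and pairwise distinct modulo $2$.
\end{proof}

\begin{absatz}\label{abs:selberg}{\it The spectral gap.}
For a Lipschitz function $f:X\to\CC$ let
\[
\Dir(f):=\int_X\big(|f_x|^2+|f_y|^2\big)\,\dif x\wedge\dif y
\]
be its Dirichlet integral, which is conformally invariant. We call $f$ \emph{centered} if $\int_Xf\,\hyp=0$.

Selberg's theorem states that, for a congruence subgroup, the hyperbolic Laplacian on the orthogonal complement of the constants has its spectrum in $[\frac3{16},\infty)$ (see \cite{selberg} and \cite{iwaniec}, chapter 11). A Lipschitz function on $X$ is square-integrable and has finite Dirichlet integral. Since $\Gamma\backslash\HH$ is complete, it lies in the form domain of the Laplacian. Therefore
\begin{equation}\label{eq:selberg}
\int_X|f|^2\hyp\leq\frac{16}3\,\Dir(f)\qquad\text{for centered }f .
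\end{equation}
\end{absatz}

\section{Green's function on cusps}

In this section we compare the Green's function of the polar divisor of $j$ with an explicit function supported near the cusps.

\begin{absatz}{\it Notation.}
We put $G_C:=\sum_\fa w_\fa G(\fa,\cdot)$. The function $\log|j|-G_C$ extends continuously to the cusps, and we define
\begin{equation}\label{eq:R}
R:=\frac1{m^2}\sum_\fa w_\fa\big(\log|j|-G_C\big)(\fa).
\end{equation}
By lemma \ref{lem:discs} the sets $U_\fa:=\iota_{\fa,2}(\DD)$ are smoothly bounded discs with disjoint closures. On $U_\fa$ we use the coordinates $t$ and $z$ belonging to $h=2$. Let $\nu$ be the probability measure on $\bigcup_\fa\partial U_\fa$ which equals $\dif x/m$ on each circle $\partial U_\fa=\{y=2,\ x\bmod w_\fa\}$. Let
\[
\psi:=-w_\fa\log|t|=2\pi(y-2)\quad\text{on }U_\fa,\qquad \psi:=0\quad\text{outside }\textstyle\bigcup_\fa U_\fa .
\]
The operator $L$ sends $\max(-\log|t|,0)$ to $\delta_0$ minus the uniform probability measure on $|t|=1$. Hence $L\psi=\sum_\fa w_\fa\delta_\fa-m\nu$. Finally we set
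\[
I:=\int_X\psi\,\can,\qquad u:=\frac1m(G_C-\psi+I),\qquad E:=\int_Xu\,\nu .
\]
The logarithmic singularities of $G_C$ and $\psi$ cancel, so $u$ is Lipschitz on $X$. It satisfies
\begin{equation}\label{eq:u}
Lu=\nu-\can,\qquad\int_Xu\,\can=0 .
\end{equation}
\end{absatz}

\begin{prop}\label{prop:R}
We have $R=(2I+4\pi)/m-E$.
\end{prop}

\begin{proof}
The conditions \eqref{eq:u} determine $u$, so $u(P)=\int_XG(P,\cdot)\,\nu$. As $\psi$ vanishes on the support of $\nu$, this gives
\[
\sum_\fa w_\fa u(\fa)=\int_XG_C\,\nu=\int_X(mu-I)\,\nu=mE-I .
\]
From $j(z)=e^{-2\pi iz}+O(1)$ we see that $\log|j|-\psi$ tends to $4\pi$ at every cusp. Thus $(\log|j|-G_C)(\fa)=4\pi+I-mu(\fa)$. Summing with the weights $w_\fa$ gives $m^2R=m(4\pi+I)-m(mE-I)$.
\end{proof}

\section{Analytic part of $\overline\omega_N^2$}

In this section we show that $gR=\Lambda+O(1)$. We first bound $E$ and then evaluate $I$.

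\begin{lem}\label{lem:sup}
We have $g\,\can\leq2\,\hyp$ on $\Gamma\backslash\HH$.
\end{lem}

\begin{proof}
Every point of $\Gamma\backslash\HH$ can be written as $P=\Gamma\gamma_\fa z$ with $y\geq\sqrt3/2$. Choose the orthonormal basis so that $\alpha_2,\dots,\alpha_g$ vanish at $P$. In this proof $t$ is the coordinate belonging to $h=\frac12$. By lemma \ref{lem:discs} we have $\iota_{\fa,1/2}^*\alpha_1=\sum_nc_ne_n$ with $\sum_n|c_n|^2\leq3$. The Cauchy--Schwarz inequality gives
\[
\Big|\frac{\alpha_1}{\dif t}\Big|^2\leq3\sum_{n\geq1}\frac n\pi|t|^{2n-2}=\frac3{\pi(1-|t|^2)^2}.
\]
Now $|\dif t/\dif z|=2\pi|t|/w_\fa$, and $|t|=e^{-\rho}$ with $\rho=2\pi(y-\frac12)/w_\fa$. Hence at $P$
\[
\frac{g\,\can}{\hyp}=y^2\Big|\frac{\alpha_1}{\dif z}\Big|^2\leq\frac{3\pi y^2}{w_\fa^2\sinh^2\rho}\leq\frac3{4\pi}\Big(\frac y{y-1/2}\Big)^2<2 .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:trace}
Every centered Lipschitz function $f$ satisfies
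\[
\int_X|f|^2\can\leq\frac{11}g\,\Dir(f)\qquad\text{and}\qquad\int_X|f|^2\nu\leq\frac{24}m\,\Dir(f).
\]
\end{lem}

\begin{proof}
The first inequality follows from lemma \ref{lem:sup} and \eqref{eq:selberg}. For the second, we have on each $U_\fa$, since $f$ is bounded,
\[
\frac12|f(x+2i)|^2=-\int_2^\infty\frac{\partial}{\partial y}\Big(\frac{|f|^2}y\Big)\dif y\leq\int_2^\infty\Big(\frac{2|f|^2}{y^2}+|f_y|^2\Big)\dif y .
\]
We integrate over $x\bmod w_\fa$ and sum over the disjoint discs $U_\fa$. With \eqref{eq:selberg} this gives
\[
\frac m2\int_X|f|^2\nu\leq2\int_X|f|^2\hyp+\Dir(f)\leq12\,\Dir(f).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:E}
We have $0\leq gE\leq141$.
\end{prop}

\begin{proof}
Subtract a constant from $u$ to obtain a centered function $f$. By \eqref{eq:u} and Green's formula,
\[
E=\int_Xf\,(\nu-\can)=\int_Xf\,Lf=\frac1{2\pi}\Dir(f)\geq0 .
\]
We apply the Cauchy--Schwarz inequality to the probability measures $\nu$ and $\can$. Since $24/m\leq2/g$, lemma \ref{lem:trace} gives $E\leq(\sqrt2+\sqrt{11})\sqrt{2\pi E/g}$, and the claim follows.
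\end{proof}

\begin{absatz}{\it Monomials at the cusps.}
Let $e_{\fa,n}$ be the $(1,0)$-form on $X$ which equals $e_n$ on $U_\fa$ and zero elsewhere. These forms are orthonormal. The projection of $e_{\fa,n}$ to the holomorphic forms on $X$ has squared norm
\[
\theta_{\fa,n}:=\sum_{k=1}^g|\langle\alpha_k,e_{\fa,n}\rangle|^2 ,
\]
and Bessel's inequality, applied to each $\alpha_k$, gives
\begin{equation}\label{eq:bessel}
\sum_\fa\sum_{n\geq1}\theta_{\fa,n}\leq g .
\end{equation}
The next lemma says that $e_{\fa,n}$ is almost holomorphic when $n$ is small compared with the width.
\end{absatz}

\begin{lem}\label{lem:theta}
We have $0\leq1-\theta_{\fa,n}\leq96\pi n/w_\fa$.
\end{lem}

\begin{proof}
By Weyl's lemma, a square-integrable $(1,0)$-form on $X$ is holomorphic if and only if it is orthogonal to $\partial f$ for all smooth $f:X\to\CC$. Therefore
\[
1-\theta_{\fa,n}=\sup\big\{|\langle e_{\fa,n},\partial f\rangle|^2\ :\ f\text{ smooth},\ \|\partial f\|=1\big\}.
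\]
Take such an $f$. After adding a constant we may assume that it is centered. Stokes' theorem on $X$ gives $\|\overline\partial f\|=\|\partial f\|$, so $\Dir(f)=2\|\partial f\|^2+2\|\overline\partial f\|^2=4$. Stokes' theorem on $U_\fa$ gives
\[
\langle e_{\fa,n},\partial f\rangle=\frac i2\int_{U_\fa}e_n\wedge\dif\overline f=-\frac i2\int_{\partial U_\fa}\overline f\,e_n .
\]
On $\partial U_\fa$ we have $|e_n|=2\sqrt{\pi n}\,\dif x/w_\fa$. By the Cauchy--Schwarz inequality and lemma \ref{lem:trace},
\[
|\langle e_{\fa,n},\partial f\rangle|^2\leq\frac{\pi n}{w_\fa}\int_0^{w_\fa}|f(x+2i)|^2\dif x\leq\frac{\pi n}{w_\fa}\,m\int_X|f|^2\nu\leq\frac{96\pi n}{w_\fa}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:I}
We have $|2gI-m\Lambda|\leq96\pi m$.
\end{prop}

\begin{proof}
On $U_\fa$ we have $\alpha_k=\sum_n\langle\alpha_k,e_{\fa,n}\rangle e_n$. The $e_n$ remain orthogonal for the radial weight $-\log|t|$, and
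\[
\frac i2\int_\DD(-\log|t|)\,e_n\wedge\overline e_n=-2n\int_0^1\tau^{2n-1}\log\tau\,\dif\tau=\frac1{2n}.
\]
So Parseval's identity gives
\[
2gI=\sum_\fa w_\fa\sum_{n\geq1}\frac{\theta_{\fa,n}}n .
\]
By \eqref{eq:bessel}, the terms with $n>w_\fa$ have a total between $0$ and $g$. For the other terms, lemma \ref{lem:theta} and the inequalities $\log w\leq\sum_{n\leq w}\frac1n\leq\log w+1$ give
\[
\log w_\fa-96\pi\leq\sum_{n\leq w_\fa}\frac{\theta_{\fa,n}}n\leq\log w_\fa+1 .
\]
Multiplying by $w_\fa$ and summing, we find $-96\pi m\leq2gI-m\Lambda\leq m+g$.
\end{proof}

\begin{thm}\label{thm:analytic}
We have
\[
gR=\sum_{p\mid N}\frac p{p+1}\log p+O(1).
\]
\end{thm}

\begin{proof}
By proposition \ref{prop:R} we have $gR=2gI/m+4\pi g/m-gE$. The first term is $\Lambda+O(1)$ by proposition \ref{prop:I}. The other two are bounded by \eqref{eq:genus} and proposition \ref{prop:E}. It remains to insert \eqref{eq:Lambda}.
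\end{proof}

\section{Geometric part of $\overline\omega_N^2$ and main theorem}

\begin{absatz}\label{abs:model}{\it The integral model.}
Let $K:=\QQ(\zeta_N)$, and let $\XX/\OO_K$ be the compactified moduli scheme of balanced $\Gamma_1(N)$-structures of determinant $\zeta_N$. For each $p\mid N$ one of $q$ and $r$ divides $N/p$, so the moduli problem $\Gamma_1(N/p)$ is representable in characteristic $p$. We use the following results of N.~Katz and B.~Mazur (\cite{katzmazur}, theorems 5.5.1, 10.9.1, 13.11.4, and sections 8.6, 12.4, 12.6).
\begin{enumerate}
\item[(a)] The scheme $\XX$ is a regular model of $X_1(N)_K$, and $j$ extends to a finite morphism $\XX\to\PP^1_{\OO_K}$. All cusps are $K$-rational.
\item[(b)] The fibers over $\fp\nmid N$ are smooth and geometrically irreducible.
\item[(c)] The fiber over $\fp\mid p\mid N$ is $A_\fp+B_\fp$, where $A_\fp$ and $B_\fp$ are smooth, geometrically irreducible curves of the same genus. They meet exactly at the supersingular points, and there transversally.
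\item[(d)] One of them, say $B_\fp$, is the Igusa covering of $X_1(N/p)$ in characteristic $p$. It has degree $p-1$ and is totally ramified at the supersingular points. The number of geometric supersingular points of $X_1(N/p)$ is $\frac{p-1}{12}$ times the degree of $j$ on $X_1(N/p)$.
\end{enumerate}
The last degree is $m/(p^2-1)$. Hence
\begin{equation}\label{eq:fiber}
\deg(j|_{B_\fp})=\frac m{p+1},\qquad\deg(j|_{A_\fp})=\frac{pm}{p+1},\qquad A_\fp\cdot B_\fp=\frac{m\,\ell_\fp}{12(p+1)}.
\end{equation}
By (c) and adjunction, $\omega_{\XX/\OO_K}$ has the same degree on $A_\fp$ and on $B_\fp$, namely $g-1>0$. So $\XX$ is minimal and semistable, and $\overline\omega_N^2=\overline\omega^2$ in the normalization of \ref{abs:arakelov}.

We put $\Omega:=\overline\omega/(2g-2)$ and $Z_\fp:=A_\fp-B_\fp$. Since $A_\fp^2=B_\fp^2=-A_\fp\cdot B_\fp$, and since $p$ has ramification index $p-1$ in $K$, we have
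\begin{equation}\label{eq:Z}
\Omega\cdot Z_\fp=0,\qquad Z_\fp^2=-\frac{m\,\ell_\fp}{3(p+1)},\qquad\sum_{\fp\mid p}\ell_\fp=\frac{\log p}{p-1}.
\end{equation}
\end{absatz}

\begin{absatz}\label{abs:cuspidal}{\it Cuspidal divisors.}
Let $H_\fa$ be the section of $\XX$ given by the cusp $\fa$. As $j$ is finite, its polar divisor has no vertical component, so it equals
\[
C:=j^*(\infty)=\sum_\fa w_\fa H_\fa .
\]
The Manin--Drinfeld theorem \cite{drinfeld} states that, on the modular curve of a congruence subgroup, every divisor of degree zero supported on the cusps has finite order in the Jacobian.
\end{absatz}

\begin{lem}\label{lem:C}
We have $C^2=-m^2R$.
\end{lem}

\begin{proof}
As a section of $\OO(C)$, the function $j$ has the divisor $j^*(0)$, which is disjoint from $C$. So $j$ generates $\OO(C)$ along every $H_\fa$. Both $X_1(N)$ and $j$ are defined over $\QQ$. Hence each embedding $\sigma$ yields the Riemann surface $X$, with $C_\sigma=\sum_\fa w_\fa\fa$ and $-\log\|j\|_\sigma=G_C-\log|j|$. The claim now follows from \ref{abs:arakelov}\,(i) and \eqref{eq:R}.
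\end{proof}

\begin{lem}\label{lem:torsion}
Let $D$ be a rational linear combination of the $H_\fa$ of degree one. Then
\[
(D-\Omega)^2=\sum_{\fp\mid N}\frac{(D\cdot Z_\fp)^2}{Z_\fp^2}.
\]
\end{lem}

\begin{proof}
Let $\Delta$ be the discriminant form of weight $12$. As $\Gamma$ acts freely, $\Delta(z)(\dif z)^{\otimes6}$ has neither zeros nor poles on $X$ outside the cusps. By the Manin--Drinfeld theorem, a positive multiple of $D-\Omega$ is therefore trivial on $X$, hence on the generic fiber of $\XX$. This multiple is given by a vertical divisor, and its metrics are constant because they are admissible. The fibers and the $Z_\fp$ span the vertical divisors over $\QQ$, so
\[
D-\Omega=\sum_{\fp\mid N}a_\fp Z_\fp+F
\]
with $a_\fp\in\QQ$ and a class $F$ coming from $\Spec\OO_K$. By \ref{abs:arakelov}\,(iii) we have $F^2=F\cdot Z_\fp=0$. Intersecting with $Z_\fp$ gives $a_\fp=D\cdot Z_\fp/Z_\fp^2$, and squaring gives the claim.
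\end{proof}

\begin{prop}\label{prop:formula}
With $S_\pm:=\sum_{p\mid N}\frac{p\pm1}{p\mp1}\log p$, we have
\[
\overline\omega_N^2=4g(g-1)R-\frac{12(g-1)}m\,(gS_--S_+).
\]
\end{prop}

\begin{proof}
A section meets exactly one component of each fiber, so $H_\fa\cdot Z_\fp=\pm\ell_\fp$. Lemma \ref{lem:torsion} and \eqref{eq:Z} give $(H_\fa-\Omega)^2=-3S_+/m$. By adjunction, $H_\fa^2=-(2g-2)\,\Omega\cdot H_\fa$, so the left-hand side equals $\Omega^2-2g\,\Omega\cdot H_\fa$. Averaging with the weights $w_\fa/m$, we find for $D:=C/m$
\begin{equation}\label{eq:first}
\Omega^2-2g\,\Omega\cdot D=-3S_+/m .
\end{equation}
Next, \eqref{eq:fiber} gives $D\cdot Z_\fp=\frac{p-1}{p+1}\ell_\fp$, and lemma \ref{lem:C} gives $D^2=-R$. So lemma \ref{lem:torsion}, applied to $D$, reads
\begin{equation}\label{eq:second}
\Omega^2-2\,\Omega\cdot D-R=-3S_-/m .
\end{equation}
Subtracting \eqref{eq:first} from $g$ times \eqref{eq:second}, we obtain
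\[
(g-1)\,\Omega^2=gR-\frac3m(gS_--S_+).
\]
Since $\overline\omega_N^2=4(g-1)^2\Omega^2$, this is the stated formula.
\end{proof}

\begin{thm}\label{thm:main}
Let $N=N'qr$ be a squarefree positive integer, where $q,r\geq4$ are coprime. Then
\[
\overline\omega_N^2=3g_N\log N-2g_N\sum_{p\mid N}\frac{\log p}{p+1}+O(g_N)=3g_N\log N+O(g_N\log\log N).
\]
\end{thm}

\begin{proof}
Proposition \ref{prop:formula}, theorem \ref{thm:analytic}, and \eqref{eq:genus} give
\[
\overline\omega_N^2=4(g-1)\Lambda-(1-6\eta)(gS_--S_+)+O(g).
\]
The sums $\Lambda$ and $S_\pm$ are at most $3\log N$. By \eqref{eq:genus} and $m\geq N/2$ we have $\eta\log N=O(1)$ and $\log N=O(g)$. Therefore
\[
\overline\omega_N^2=g(4\Lambda-S_-)+O(g)=g\sum_{p\mid N}\Big(3-\frac2{p+1}\Big)\log p+O(g),
\]
which is the first equality. For the second we split the primes at $\log N$ and use Mertens' estimate:
\[
\sum_{p\mid N}\frac{\log p}{p+1}\leq\sum_{p\leq\log N}\frac{\log p}p+\frac1{\log N}\sum_{p\mid N}\log p=\log\log N+O(1).\qedhere
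\]
\end{proof}

\end{document}
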